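\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{\mathcal S(n)}
\newcommand{\G}{\Gamma}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Ga}{G\aa rding}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\head{Proof.}}

\begin{document}

\title[The optimal exponent in the maximum principle]{The optimal exponent in the maximum principle for G\aa rding-Dirichlet operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
For a \Ga-Dirichlet operator $\g$ of degree $N$ on $\R^n$, let $p(\g)$ be the infimum of the exponents $p$ for which the $L^p$-norm of $\g(D^2u)^{1/N}$ controls $\inf_{\partial\Omega}u-\inf_\Omega u$. For every such operator of divergence form we prove that
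$$
p(\g)\ =\ \frac N2\,\max\Big\{2,\ \max_{0\ne W\subset\R^n}\frac{\dim W}{\deg_t\g(I+tP_W)}\Big\}.
$$
No invariance, central ray or determinant majorization is assumed. Majorization then carries the result to operators without divergence structure. The same number is an upper bound for all stable polynomials in linear elliptic operators. The exponent of the Lagrangian Monge-Amp\`ere operator on $\C^m$ is $m+1$. Linear operators with measurable coefficients in the convex hull of $k$ positive definite matrices obey Aleksandrov's estimate for all $p>\max\{k,n/2\}$, whatever their ellipticity ratio.

\sect{1. Introduction.}

Our subject is the uniform estimate for \Ga-Dirichlet operators, and the amount of integrability that it requires. We write $\Sn$ for the real symmetric $n\times n$ matrices, $P_W$ for the orthogonal projection onto a subspace $W\subset\R^n$, and $D_AF$ for the gradient of $F$ at $A$.

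\head{Definition 1.1.} A homogeneous polynomial $\g$ of degree $N\ge1$ on $\Sn$, with $\g(I)>0$, is a {\bf \Ga-Dirichlet operator} if $t\mapsto\g(tI+A)$ has real roots for every $A$, and the component $\G=\G(\g)$ of $I$ in $\{\g>0\}$ contains all $A>0$. We put $\g_+=\g$ on $\G$ and $\g_+=0$ elsewhere. The {\bf optimal exponent} $p(\g)\in[0,\infty]$ is the infimum of the finite $p>0$ for which there is a constant $C$ such that
$$
\inf_{\partial\Omega}u-\inf_\Omega u\ \le\ C\,\big\|\g_+(D^2u)^{1/N}\big\|_{L^p(\Omega)}
\eqno(1.1)
$$
for all open subsets $\Omega$ of the unit ball and all $u\in C^2(\Omega)\cap C(\overline\Omega)$.

\medskip
By H\"older's inequality (1.1) holds for every $p>p(\g)$. By scaling it then holds on any bounded $\Omega$, with the constant $C(\operatorname{diam}\Omega)^{2-n/p}$.

Harvey and Lawson [HL$_3$] proved that if $\g$ is $I$-central, meaning that $D_I\g$ is a multiple of $I$, then $\g(A)^{1/N}\ge\g(I)^{1/N}(\det A)^{1/n}$ for $A>0$. The purpose of such an inequality is to pass uniform estimates from a Monge-Amp\`ere operator to $\g$, as in [GPT], [ADO]. For real operators it gives (1.1) with Aleksandrov's exponent $p=n$ (see [HP]). This can be twice the truth, as it is for the Laplacian, and many natural operators do not majorize the determinant at all. We shall compute $p(\g)$ from the following data.

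\head{Definition 1.2.} The {\bf rank} of a subspace $W$ is $r(W)=r_\g(W)=\deg_t\g(I+tP_W)$. Set
$$
d(\g)\ =\ \max_{W\neq0}\frac{\dim W}{r(W)}\ \in\ [n/N,\infty],\qquad\quad \beta(\g)\ =\ \frac N2\,d(\g).
$$
The {\bf length} $\ell(\g)$ is the largest $\ell$ for which there is a flag $W_1\subset\dots\subset W_\ell$ with $\dim W_i=i$ and $0<r(W_1)<\dots<r(W_\ell)$.

\medskip
The rank function appears, for Hermitian matrices, in Fang, Ma and Wu [FMW], who show that determinant majorization is equivalent to the maximum above being attained on the whole space.

\head{Definition 1.3.} We say that $\g$ is of {\bf divergence form} if $t\mapsto\g(A+t\,\xi\otimes\xi)$ is affine for all $A$ and $\xi$. (Lemma 2.3 explains the name.) We say that $\g$ is {\bf linearly generated} if $\g(A)=F(\bra{a_1}A,\dots,\bra{a_k}A)$, where the $a_i\ge0$ are non-zero and $F$ is a homogeneous hyperbolic polynomial whose \Ga\ cone contains $\R^k_{>0}$, that is, a stable polynomial.

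\medskip
Among invariant operators, those of divergence form are exactly the ones which obey the integral comparison principle of pluripotential theory [DMS]. Linearly generated operators, such as products of linear elliptic operators, usually have no divergence structure.

\head{THE MAIN THEOREM 1.4.} {\sl Let $\g$ be a \Ga-Dirichlet operator of degree $N$.

(1) If $\g$ is of divergence form, then
$$
p(\g)\ =\ \max\{N,\ \beta(\g)\}.
\eqno(1.2)
$$

(2) If $\g$ is linearly generated, then $p(\g)\le\max\{N,\beta(\g)\}$, with equality whenever $\beta(\g)\ge N$.

(3) For every $\g$ one has $\ \max\{\ell(\g),\beta(\g)\}\le p(\g)\le2\beta(\g)$.}

\medskip
Applied to $A=I+tP_W$, the theorem of [HL$_3$] shows that $I$-central operators have $\beta=n/2$. So for the $I$-central operators in (1) and (2), the estimate holds for all $p>\max\{N,n/2\}$. The lower bound in (3) is also exact for some familiar operators which need not belong to either class.

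\head{THEOREM 1.5.} {\sl (a) The Lagrangian Monge-Amp\`ere operator on $\C^m$ has $p(\g)=m+1$.

(b) The product of all sums of $q$ eigenvalues on $\R^n$ has $p(\g)=\max\{n-q+1,\,n/2\}$.

(c) Every \Ga-Dirichlet operator on $\C^m$ which depends only on the complex Hessian has $p(\g)=\beta(\g)$.}

\medskip
Part (2) of the Main Theorem has a consequence for linear equations.

\head{Corollary 1.6.} {\sl Let $a_1,\dots,a_k>0$ and $p>\max\{k,n/2\}$. If $a(x)$ is measurable, with values in the convex hull of the $a_i$, then
$$
\sup_\Omega u\ \le\ \sup_{\partial\Omega}u+C(\operatorname{diam}\Omega)^{2-n/p}\,\big\|\bra a{D^2u}^-\big\|_{L^p(\Omega)}
$$
for bounded $\Omega$ and $u\in C^2(\Omega)\cap C(\overline\Omega)$, where $C=C(p,a_1,\dots,a_k)$. If $k\le n$ and $p<\max\{k,n/2\}$, this fails for some choice of the $a_i$.}

\medskip
By contrast, when only ellipticity bounds are imposed, the sharp exponent (found by Chen, Trudinger and Wang [CTW]) tends to $n$ as the bounds degenerate.

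\head{Note 1.7.} The value (1.2) was known for particular invariant operators: the real Hessian operators (Wang [W], Trudinger [T], Kuo and Trudinger [KT]), the complex Monge-Amp\`ere operator (Ko\l odziej [K]), the complex Hessian operators (Dinew and Ko\l odziej [DK]) and the quaternionic Monge-Amp\`ere operator (Sroka [S]). When $\beta=m$, Theorem 1.5(c) is a local form of the estimates of [GPT], [ADO] and [FMW]. Those proofs use rotational symmetry or the complex Monge-Amp\`ere equation. The proof below uses neither, so in particular it proves Ko\l odziej's local $L^p$ estimate by real variable methods.

\head{Note 1.8.} We do not treat the endpoint $p=p(\g)$. We also do not know whether $p(\g)\le\max\{N,\beta(\g)\}$ holds for all \Ga-Dirichlet operators.

\sect{2. The Proof.}

There are five steps. The first finds coordinates in which the $j$-th Newton tensor of $\g$ behaves like a stationary varifold of dimension $n-jd$. The second proves a Michael-Simon inequality whose output can serve as its next input, and applies it $N$ times to obtain a Sobolev inequality. The third deduces (1.1). The fourth treats linearly generated operators by majorization, and the fifth gives the lower bounds.

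We use the following facts about a hyperbolic polynomial $\g$ with cone $\G$ (see [Ga], [HL$_1$]). The cone is convex and $\g^{1/N}$ is concave on it. For $B\in\G$ we have $\g(tB+A)=\g(B)\prod_j(t+\lambda_j^B(A))$ with real $B$-eigenvalues $\lambda^B_1\ge\dots\ge\lambda^B_N$. These are continuous in $A$, are all positive exactly on $\G$, and do not decrease when an element of $\Gb$ is added to $A$. Hence $\g_+$ is continuous and has the same monotonicity. For $A\in\G$ the derivative $\partial_A\g$ is hyperbolic, and its cone contains $\G$.

\head{Step 1. A substitute for the central ray.}

\head{Lemma 2.1.} {\sl If $d(\g)<\infty$, then there is $c>0$ with $\g(A)\ge c\,(\det A)^{1/d(\g)}$ for all $A\ge I$.}

\pf Put $d=d(\g)$ and $\lambda_j=\lambda_j^I$. The rank $r(W)$ is the number of non-zero $\lambda_j(P_W)$. Since Grassmannians are compact, there is $\epsilon>0$ with $\lambda_{\lceil\dim W/d\rceil}(P_W)\ge\epsilon$ for all $W\ne0$. Let $x_1\ge\dots\ge x_n\ge1$ be the ordinary eigenvalues of $A$. Then $A\ge x_iP_W$ for some $W$ of dimension $i$, so $\lambda_{\lceil i/d\rceil}(A)\ge\epsilon x_i$. All $\lambda_j(A)$ are at least $1$, and $n/d\le N$. Therefore
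$$
\log\frac{\g(A)}{\g(I)}\ \ge\ \int_0^{n/d}\log\lambda_{\lceil s\rceil}(A)\,ds\ \ge\ \frac1d\sum_{i=1}^n\log(\epsilon x_i).\eqno\qed
$$

\head{Lemma 2.2.} {\sl Let $d>d(\g)$. After a linear change of variables in $\R^n$ there is a matrix $B$ with}
$$
D_B\log\g\ =\ I\qquad{\rm and}\qquad B\ \ge\ I/d.
\eqno(2.1)
$$

\pf By Lemma 2.1, $\log\g(A)-\frac1d\log\det A$ tends to $+\infty$ at infinity on $\{A\ge I\}$. Let $B_0$ be a minimum point. Differentiating in non-negative directions gives $a\equiv D_{B_0}\log\g\ge\frac1dB_0^{-1}$. The polynomial $\g(a^{-1/2}Aa^{-1/2})$ is again \Ga-Dirichlet [HL$_3$, Lemma 2.4], and it satisfies (2.1) with $B=a^{1/2}B_0a^{1/2}$.\qed

\medskip
This change of variables affects neither $p(\g)$ nor the property of being of divergence form. Assume (2.1) from now until the end of Step 3. Euler's formula gives $\tr B=N$, so $B\le NI$ and $n\le Nd$. Write $\g(A_1,\dots,A_N)$ for the polarization of $\g$, with $A[j]$ denoting $j$ copies of $A$. Define scalars $\mu_j$ $(0\le j\le N)$ and {\bf Newton tensors} $T_j\in\Sn$ $(0\le j<N)$ by
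$$
\mu_j(A)=\g(A[j],B[N-j]),\qquad\bra{T_j(A)}{X}=(N-j)\,\g(A[j],B[N-j-1],X).
$$

\head{Lemma 2.3.} {\sl (a) For $A\in\G$ we have $\bra{T_j(A)}X\ge0$ for all $X\in\Gb$, and
$$
0\ \le\ T_j\ \le\ \mu_jI,\qquad\tr T_j\ \ge\ n_j\,\mu_j,\qquad{\rm where}\quad n_j\equiv\max\{n-jd,\ 1/N\}.
$$

(b) If $\g$ is of divergence form and $v$ is smooth, then the matrix fields $T_j(D^2v)$ and $D_{D^2v}\g$ are divergence free.}

\pf (a) The polynomial $\g_j(X)=\g(A[j],X[N-j])$ is a positive multiple of $\partial_A^j\g$. So it is hyperbolic and its cone contains $\G$. Since $T_j=D_B\g_j$, the first assertion holds, and in particular $T_j\ge0$. Put $b_j=T_j/\mu_j=D_B\log\g_j$. Up to a positive constant, $\g_{j+1}(X)/\g_j(X)$ is the sum of the reciprocals of the $A$-eigenvalues of $X$ for $\g_j$. It is therefore non-increasing in non-negative directions, and so
$$
b_j\le b_{j-1}\le\dots\le b_0=I.
$$
By Euler's formula $\bra{b_j}B=N-j$. Hence $\frac1d\tr(I-b_j)\le\bra{I-b_j}B=j$, and also $N\tr b_j\ge\bra{b_j}B\ge1$.

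(b) The hypothesis says that $\g(\xi\otimes\xi,\xi\otimes\xi,\dots)=0$, whatever the other entries are. Differentiating in $\xi$ gives $\g(\xi\otimes\xi,\xi\odot e_i,\dots)=0$, where $\odot$ is the symmetric product. Cubes $\xi^{\otimes3}$ span the symmetric 3-tensors, so
$$
\sum_l\g(\partial_lD^2v,\ e_l\odot e_i,\ \dots)\ =\ 0.
$$
The $i$-th component of each divergence is a multiple of such a sum.\qed

\head{Step 2. The Sobolev inequality.}

\medskip
We identify a function $m\ge0$ with the measure $m\,dx$. For $0\le\nu\le n$ its {\bf maximal $\nu$-dimensional density} is
$$
M_\nu m(x)\ =\ \sup_{\rho>0}\ \rho^{-\nu}\,m(B_\rho(x)).
$$
The Michael-Simon inequality [MS] assumes a lower bound on the density. In the next lemma the density appears as a weight, and a lower dimensional density appears as a weight on the other side. This is what allows iteration. The proof combines the usual monotonicity formula with the splitting argument of Hedberg [He]. Maximal densities were used in an isoperimetric inequality by Menne and Scharrer [MSc], and a chain of intermediate densities occurs in complex analysis in the work of Demailly and Pham [DP].

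\head{Basic Lemma 2.4.} {\sl Let $d>2$ and $\alpha=2/(d-2)$. Let $\nu\in(0,n]$ and $\nu'\in[0,n]$ with $\nu'\ge\nu-d$. Suppose $m,\tau\ge0$ are continuous, $S:\R^n\to\Sn$ is $C^1$, and all three vanish outside a set of diameter $\le\frac12$. If
$$
0\le S\le mI,\qquad\tr S\ge\nu m,\qquad|\Div S|^2\le m\tau,
$$
then, with $C=C(n,d,\nu)$,}
$$
\int(M_\nu m)^\alpha\,m\,dx\ \le\ C\int(M_{\nu'}\tau)^\alpha\,\tau\,dx.
\eqno(2.2)
$$

\pf Fix $x$ with $m(x)>0$, and write $B_s=B_s(x)$ and $\Theta=M_\nu m(x)\in(0,\infty)$. Consider the Lipschitz field $Y(y)=(y-x)\max\{\rho,|y-x|\}^{-\nu}$. On $B_\rho$ we have $\bra S{DY}=\rho^{-\nu}\tr S\ge\nu\rho^{-\nu}m$. Outside $B_\rho$, with $e$ the radial unit vector,
$$
\bra S{DY}=|y-x|^{-\nu}\big(\tr S-\nu\bra{Se}e\big)\ge0.
$$
Integrating by parts and taking the supremum over $\rho$ gives $\nu\Theta\le\int|y-x|^{1-\nu}|\Div S|\,dy$. Since $t^{1-\nu}\le2^\nu\int_t^1s^{-\nu}ds$ for $t\le\frac12$, we get
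$$
\Theta\ \le\ C\int_0^1J(s)\,ds,\qquad J(s)\equiv s^{-\nu}\int_{B_s}|\Div S|\,dy.
\eqno(2.3)
$$
The function $J$ is bounded. Choose $r\in(0,1)$ with $\int_0^rJ=\int_r^1J$, so that each half controls $\Theta$.

Put $w=|\Div S|/m$ where $m>0$, and $w=0$ elsewhere. Then $|\Div S|=wm$ and $w^2m\le\tau$. Let $[w]_s$ be the average of $w$ over $B_s$ with respect to $m$. Since $J(s)\le\Theta\,[w]_s$, the first half shows that
$$
1/r\ \le\ C\,[w]_{s_0}\qquad{\rm for\ some}\ s_0\le r.
\eqno(2.4)
$$
For the second half let $\Lambda=\sup_{s\ge r}s^{-\nu'}\tau(B_s)$. For $r\le s\le1$ the Cauchy-Schwarz inequality gives
$$
J(s)\ \le\ s^{-\nu}\,m(B_s)^{1/2}\,\tau(B_s)^{1/2}\ \le\ (\Theta\Lambda)^{1/2}s^{-d/2}.
$$
As $d/2-1=1/\alpha$, this yields $\Theta\le C(\Theta\Lambda)^{1/2}r^{-1/\alpha}$, that is,
$$
\Theta^{\alpha/2}\ \le\ C\Lambda^{\alpha/2}/r.
\eqno(2.5)
$$
If $y\in B_r$ and $s\ge r$, then $B_s\subset B_{2s}(y)$. Hence $\Lambda\le2^nM_{\nu'}\tau(y)$ throughout $B_r$. Combining this with (2.4) and (2.5),
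$$
(M_\nu m(x))^{\alpha/2}\ \le\ C\,[F]_{s_0},\qquad F\equiv w\,(M_{\nu'}\tau)^{\alpha/2}.
$$
So $(M_\nu m)^{\alpha/2}$ is bounded on $\{m>0\}$ by a multiple of the centered maximal function of $F$ with respect to $m$. For any Radon measure on $\R^n$, the centered maximal operator is bounded on $L^2$ by a constant depending only on $n$ [M, Theorem 2.19]. Since $F^2m\le(M_{\nu'}\tau)^\alpha\tau$, this proves (2.2).\qed

\head{THEOREM 2.5.} {\sl Suppose $\g$ is of divergence form and satisfies (2.1) with $d>2$. Put $q=d/(d-2)$ and $k=2N+2$. Let $u\in C^\infty(\R^n)$ have $D^2u\in\G$, and suppose $\{u\le0\}$ has diameter $\le\frac12$. Then $\phi=\max\{-u,0\}$ satisfies}
$$
\|\phi^k\|_{L^q}\ \le\ C(\g,d)\int\phi^{k-N}\,\g(D^2u)\,dx.
\eqno(2.6)
$$

\pf On $\{u<0\}$ set $v=-\log\phi$ and
$$
A\ =\ D^2v\ =\ \phi^{-1}D^2u+Dv\otimes Dv\ \in\ \G.
$$
Let $m_j=\phi^k\mu_j(A)$ and $S_j=\phi^kT_j(A)$, extended by zero. Each is $\phi^{k-2j}$ times a smooth function, and so is $C^1$ on $\R^n$. By Lemma 2.3(b), $\Div S_j=-k\phi^kT_jDv$. Since $A-Dv\otimes Dv\in\G$, Lemma 2.3(a) gives
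$$
|T_jDv|^2\ \le\ \mu_j\bra{T_j}{Dv\otimes Dv}\ \le\ \mu_j\bra{T_j}A\ =\ (N-j)\mu_j\mu_{j+1}.
$$
Thus $|\Div S_j|^2\le k^2N\,m_jm_{j+1}$. Set $n_N=0$. Then $n_{j+1}\ge n_j-d$ for all $j<N$, the last case because $n\le Nd$. Apply the Basic Lemma with $\nu=n_j$, $\nu'=n_{j+1}$ and $\tau=k^2Nm_{j+1}$, for $j=0,\dots,N-1$. As $n_0=n$, the result is
$$
\int(M_nm_0)^\alpha m_0\ \le\ C\int(M_0m_N)^\alpha m_N\ =\ C\Big(\int m_N\Big)^{1+\alpha}.
$$
Here $1+\alpha=q$, $m_0=\g(B)\phi^k$ and $M_nm_0\ge|B_1|\,m_0$. Therefore $\|\phi^k\|_{L^q}\le C\int m_N$.

Finally, put $T=D_{D^2u}\g$. Because $\g$ is affine in rank one directions,
$$
m_N\ =\ \phi^{k-N}\g(D^2u)+\phi^{k-N-1}\bra{TDu}{Du}.
$$
Since $\Div(TDu)=N\g(D^2u)$, the integral of the last term is $\frac N{k-N}\int\phi^{k-N}\g(D^2u)$.\qed

\head{Step 3. The upper bound in (1).}

\medskip
Let $\g$ be of divergence form and $p>\max\{N,\beta(\g)\}$. Choose $d>\max\{2,d(\g)\}$ with $p>Nd/2$, and arrange (2.1). Let $u$ be as in (1.1), with positive left hand side. After rescaling the variables and $u$, and adding a constant, we may assume that
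$$
\Omega\subset B_{1/8}(0),\qquad\inf_{\partial\Omega}u=2,\qquad\inf_\Omega u=-1.
$$
Let $f=\g_+(D^2u)^{1/N}$ on $\Omega$ and $f=0$ elsewhere. We must bound $\|f\|_{L^p}$ from below. We first replace $u$ by an envelope, whose regularity comes from the standard translation argument.

\head{Lemma 2.6.} {\sl There is $w\in C^{1,1}(\R^n)$ with $D^2w\in\Gb$ a.e.\ and $\inf w\le-1$, such that $\{w\le0\}\subset B_{1/4}(0)$ and $\g(D^2w)\le f^N$ a.e.\ on $\{w<0\}$.}

\pf Let $Q=64|x|^2$. Set $\psi=\min\{u,Q\}$ on $\Omega$ and $\psi=Q$ elsewhere. Since $u>Q$ near $\partial\Omega$, there is $L$ for which $\psi-\frac L2|x|^2$ is concave on $\R^n$.

The dual cone $\G^*=\{a:\bra aA\ge0\ \ \forall A\in\G\}$ consists of non-negative matrices, and contains $I$ by (2.1). So its positive definite elements are dense in it. Let $\mathcal F$ be the family of continuous $z\le\psi$ on $\R^n$ which are subharmonic for each operator $\bra a{D^2}$ with $0<a\in\G^*$. Put $w=\sup\mathcal F$. Since $Q-2\in\mathcal F$, we have $Q-2\le w\le\psi$. This gives the assertions about $\inf w$ and $\{w\le0\}$.

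If $z_1,z_2\in\mathcal F$, then $\frac12\big(z_1(\cdot+y)+z_2(\cdot-y)-L|y|^2\big)\in\mathcal F$. Hence
$$
w(x+y)+w(x-y)-2w(x)\le L|y|^2,
$$
and the locally bounded function $w-\frac L2|x|^2$ is concave. In particular $w$ is continuous, so $w\in\mathcal F$. Being both semiconcave and subharmonic, $w$ is $C^{1,1}$, and by duality $D^2w\in\Gb$ a.e.

Let $x$ be a point where $w<0$ and $w$ has a second order Taylor polynomial $\Pi$, with $D^2\Pi\in\Gb$. If $w(x)=\psi(x)$, then $\psi=u$ near $x$ and $D^2\Pi\le D^2u(x)$. So $\g(D^2\Pi)\le f(x)^N$. Suppose instead that $w(x)<\psi(x)$. If $D^2\Pi\in\G$, choose $\epsilon>0$ with $D^2\Pi-2\epsilon I\in\G$. For small $\rho$ the function $z(y)=\Pi(y)-\epsilon|y-x|^2+\epsilon\rho^2/2$ lies below $\psi$ on $B_\rho(x)$, below $w$ near $\partial B_\rho(x)$, and above $w$ at $x$. Replacing $w$ by $\max\{w,z\}$ on this ball gives a larger member of $\mathcal F$, which is impossible. So $D^2\Pi\in\partial\G$ and $\g(D^2\Pi)=0$.\qed

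\medskip
Let $\eta_\epsilon$ be a radial mollifier. The function $w_\epsilon=w*\eta_\epsilon+\epsilon|x|^2$ is smooth, satisfies $w_\epsilon\ge w$, and has Hessian in $\G$. For $t\le0$ apply Theorem 2.5 to $w_\epsilon-t$ and let $\epsilon\to0$. The Hessians are bounded and converge a.e., so $\phi=\max\{t-w,0\}$ satisfies
$$
\|\phi\|_{L^{kq}}^k\ \le\ C\int\phi^{k-N}f^N.
$$
Put $V(t)=|\{w<t\}|$, $\theta=\frac1{kq}$ and $\delta=\frac2{Nd}-\frac1p>0$. By H\"older's inequality the integral is at most $\|\phi\|_{L^{kq}}^{k-N}\|f\|_{L^p}^NV(t)^{N(\theta+\delta)}$. Therefore
$$
s\,V(t-s)^\theta\ \le\ \|\phi\|_{L^{kq}}\ \le\ C\|f\|_{L^p}V(t)^{\theta+\delta}\qquad\forall\,t\le0,\ s>0.
$$
The De Giorgi-Stampacchia iteration now gives $V(-s)=0$ for $s>C'\|f\|_{L^p}V(0)^\delta$. Since $\inf w\le-1$ and $V(0)\le|B_{1/4}|$, we conclude that $\|f\|_{L^p}\ge c(\g,p)>0$. Hence $p(\g)\le\max\{N,\beta(\g)\}$.\qed

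\head{Step 4. Majorization.}

\medskip
Any operator of divergence form can now play the role that the determinant plays in [HL$_3$].

\head{Lemma 2.7.} {\sl Let $\g,\h$ be \Ga-Dirichlet of degrees $N,K$, and let $\kappa>0$. If $\h(A)^\kappa\le C\,\g_+(I+A)$ for all $A\in\G(\h)$, then $p(\g)\le\frac N{\kappa K}\,p(\h)$.}

\pf Let $p>p(\h)$. By homogeneity assume that $\inf_{\partial\Omega}u-\inf_\Omega u=1$. For $u-\frac12|x|^2$ this difference is at least $\frac12$. The estimate for $\h$ gives
$$
c\ \le\ \int_\Omega\h_+(D^2u-I)^{p/K}\ \le\ C\int_\Omega\g_+(D^2u)^{p/\kappa K},
$$
which is (1.1) for $\g$ with the exponent $pN/\kappa K$.\qed

\medskip
By Lemma 2.1 we may take $\h=\det$ and $\kappa=1/d(\g)$. Since $p(\det)\le n$, this proves the upper bound in (3). The upper bound in (2) follows from Step 3, Lemma 2.7 with $\kappa=1$, and the next result.

\head{THEOREM 2.8.} {\sl If $\g$ is linearly generated, there is a \Ga-Dirichlet operator $\h$ of divergence form with $d(\h)\le\max\{1,d(\g)\}$ and $\h(A)\le\g_+(I+A)$ on $\G(\h)$.}

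\pf We use three known results.

(i) A homogeneous stable polynomial has a stable multi-affine polarization. A homogeneous multi-affine stable polynomial $P(x)=\sum_SP_S\prod_{i\in S}x_i$, positive on the positive orthant, has all $P_S\ge0$, and the sets with $P_S>0$ are the bases of a matroid [COSW].

(ii) For such a $P$, the polynomial $\widehat P(Y)=\sum_SP_S\det Y_S$, formed from the principal minors of $Y$, is \Ga-Dirichlet [BKSSS].

(iii) Two matroids on one finite set, with rank functions $r_1,r_2$, have a largest common independent set of size $\min_S\{r_1(S)+r_2(S^c)\}$ [E].

\smallskip
Polarize $F$, and write each $a_i$ as a positive combination of rank one projections. This gives unit vectors $v_1,\dots,v_M$ and a polynomial $P$ as in (i), with matroid $\mathcal M$, such that
$$
\g(A)=P(X_{11},\dots,X_{MM}),\qquad X=X(A)\equiv\big(\bra{Av_i}{v_j}\big)_{i,j}.
$$
Expand
$$
\widehat P(tI+X(A))\ =\ \sum_Jc_J\,t^{N-|J|}\det X(A)_J,\qquad c_J=\sum_{S\supset J}P_S.
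$$
Here $c_J>0$ exactly when $J$ is independent in $\mathcal M$. The minor $\det X(A)_J$ vanishes identically if the $v_i$, $i\in J$, are linearly dependent, and otherwise it is positive for $A>0$. Let $K\ge1$ be the largest size of a set $J$ which is independent in both senses, and define
$$
H(t,A)=t^{K-N}\widehat P(tI+X(A)),\qquad\h(A)=H(0,A).
$$
Then $H$ is a polynomial of degree $K$, hyperbolic in the direction $(1,0)$. The eigenvalues of $tI+X(A)$ for $\widehat P$ are those of $(t,A)$ for $H$, together with $N-K$ copies of $t$. If $A>0$, then $(0,A)$ has non-negative eigenvalues and $H(0,A)>0$, so $(0,A)\in\G(H)$. Thus $\h$ is \Ga-Dirichlet, with $\G(\h)=\{A:(0,A)\in\G(H)\}$. It is of divergence form, since minors are affine in rank one directions.

Let $A\in\G(\h)$ and $Y=I+X(A)$. Then $(1,A)\in\G(H)$, so $Y\in\G(\widehat P)$ and $\h(A)\le H(1,A)=\widehat P(Y)$. Conjugation by diagonal matrices of signs preserves $\widehat P$ and its cone. Averaging over these matrices and using concavity, we see that the diagonal part of $Y$ lies in $\G(\widehat P)$, and that $\widehat P(Y)\le P(Y_{11},\dots,Y_{MM})$. (This is the Hadamard inequality of [BKSSS].) As $Y$ and $X(I+A)$ have the same diagonal, $I+A\in\G(\g)$ and $\h(A)\le\g(I+A)$.

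It remains to compare ranks. Choose $C$ with $(-1,CI)\in\G(H)$. Then $H(1,sP_W)\le\h(CI+sP_W)$ for $s\ge0$. So $r_\h(W)\ge\deg_sH(1,sP_W)$, and this degree is the largest size of a set $J$ which is independent both in $\mathcal M$ and in the matroid of the vectors $P_Wv_i$. By (iii) there is a set $S$ with
$$
r_\h(W)\ \ge\ r_{\mathcal M}(S)+\dim W-\dim W',\qquad W'\equiv\{\xi\in W:\ \xi\perp v_i\ \ \forall i\notin S\}.
$$
In $\g(I+sP_{W'})$ only the variables of $P$ indexed by $S$ depend on $s$, so $r_\g(W')\le r_{\mathcal M}(S)$. It follows that $r_\h(W)\ge\dim W/\max\{1,d(\g)\}$.\qed

\head{Step 5. The lower bounds.}

\medskip
Let $\g$ be arbitrary, and suppose that (1.1) holds with the exponent $p$. Take $u(x)=|x|^2+t|P_Wx|^2$ and $\Omega=\{u<1\}$. This gives $1\le C\,t^{\,r(W)/N-\dim W/2p}$ for large $t$. Hence $p\ge\beta(\g)$.

To see that $p\ge\ell(\g)$ we use a laminate. Laminates are a standard source of such examples (see [AFS], [CTW]). The next lemma is all that we need of them.

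\head{Lemma 2.9.} {\sl Let $A_0=I$ and $A_i=A_{i-1}+t_i\,\xi_i\otimes\xi_i$ for $1\le i\le l$, where $t_i>0$ and $|\xi_i|=1$. Let $\Phi$ be a continuous function on $\Sn$ which vanishes at the points $A_{i-1}-s_i\,\xi_i\otimes\xi_i$, where $s_i>0$. Then there are smooth functions $u$, tending uniformly to $\frac12|x|^2$, for which}
$$
\int_{B_1}\Phi(D^2u)\ \longrightarrow\ |B_1|\,\Phi(A_l)\prod_{i=1}^l\frac{s_i}{s_i+t_i}.
$$

\pf Let $\zeta_i:\R\to[0,1]$ be smooth and 1-periodic, with mean $\gamma_i=s_i/(s_i+t_i)$. Let $\theta_i$ be periodic with $\theta_i''=(s_i+t_i)\zeta_i-s_i$. Set
$$
u=\tfrac12|x|^2+\sum_i\delta_i^2\,\theta_i(y_i)\prod_{j<i}\zeta_j(y_j),\qquad y_i=\bra{\xi_i}x/\delta_i.
$$
Let $\delta_l,\dots,\delta_1$ tend to $0$ in this order. The mean of $\Phi(D^2u)$ over $B_1$ tends to
$$
\int_{[0,1]^l}\Phi\Big(I+\sum_i\theta_i''(y_i)\prod_{j<i}\zeta_j(y_j)\ \xi_i\otimes\xi_i\Big)\,dy.
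$$
Now let $\zeta_i$ tend a.e.\ to the indicator function of $[0,\gamma_i]$. The argument of $\Phi$ becomes $A_{i-1}-s_i\xi_i\otimes\xi_i$ if $i$ is the first index with $y_i>\gamma_i$, and $A_l$ if there is no such index.\qed

\medskip
Take a flag as in Definition 1.2, with $W_0=0$ and $W_i$ spanned by orthonormal vectors $e_1,\dots,e_i$. Put $A_i=I+tP_{W_i}$. We claim that for some fixed $s$,
$$
A_{i-1}-s\,e_i\otimes e_i\ \notin\ \G\qquad\text{for all $i$ and all large $t$}.
\eqno(2.7)
$$
Let $\omega_j(t)\ge0$ be the $A_{i-1}$-eigenvalues of $e_i\otimes e_i$. Their sum $\bra{D_{A_{i-1}}\log\g}{e_i\otimes e_i}$ is a rational function of $t$. If it tended to $0$ it would be $O(1/t)$. Then
$$
\g(A_i)=\g(A_{i-1})\prod_j(1+t\omega_j)\le C\,\g(A_{i-1}),
$$
contradicting $r(W_i)>r(W_{i-1})$. So for some $s$ we have $\max_j\omega_j(t)\ge1/s$ for all large $t$, which is (2.7).

Apply Lemma 2.9 with $\Phi=\g_+^{p/N}$, $t_i=t$ and $s_i=s$. Together with (1.1) it gives $1\le C\,t^{\,p-\ell(\g)}$ for large $t$. Hence $p\ge\ell(\g)$.

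\head{Proof of the MAIN THEOREM 1.4.} Steps 4 and 5 prove (2) and (3). For (1), in view of Step 3, it remains to show that $\ell(\g)\ge N$. The restriction of $\g$ to the diagonal matrices is multi-affine, and its coefficients are non-negative by [HL$_3$, Lemma 2.5]. After renumbering, the coefficient of $x_1\cdots x_N$ is positive. Then the span of $e_1,\dots,e_i$ has rank $i$ for each $i\le N$.\qed

\sect{3. Examples.}

We begin with operators of divergence form, and then prove Theorem 1.5 and Corollary 1.6.

\head{Example 3.1. (Hessian Operators)} The operators $\sigma_k$ of the real, complex and quaternionic Hessians are $I$-central and of divergence form. So (1.2) gives the known value $\max\{k,n/2\}$, where $n$ is the real dimension. The Monge-Amp\`ere operator in two octonionic variables (see [AG]) is an $I$-central quadratic form on $\mathcal S(16)$ which vanishes on matrices of rank one. Hence $p(\g)=8$. In other words, the uniform estimate holds for right hand sides in $L^s$ when $s>4$, and fails when $s<4$.

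\head{Example 3.2. (Operators which do not Majorize the Determinant)} Every polynomial $\widehat P$ from the proof of Theorem 2.8 is of divergence form. On $\R\times\R^m$ the choice $P=x_0\,\sigma_k(x_1,\dots,x_m)$ gives
$$
\g(D^2u)\ =\ u_{tt}\,\sigma_k(D_x^2u)-\sigma_k^{ij}(D_x^2u)\,u_{ti}u_{tj}.
$$
This is the principal part of the equation of Gursky and Streets [GS], and for $k=1$ it is Donaldson's operator [D]. The rank of $W$ is $\min\{\dim W,k\}$ if $W\subset\R^m$, and $\min\{\dim W,k+1\}$ otherwise. So $d(\g)=m/k$. When $k<m$ this exceeds $n/N$, and determinant majorization fails with any constant. The Main Theorem gives
$$
p(\g)\ =\ (k+1)\max\{1,\ m/2k\}.
$$

\medskip
For the first two parts of Theorem 1.5 we majorize $\sigma_k$. Let $\G_k$ denote its cone, in $\R^n$ or in $\Sn$.

\head{Lemma 3.3.} {\sl Let $\mathcal T$ be a family of $N$ subsets of $\{1,\dots,n\}$, each of size $n-k+1$. Suppose that for $j<k$, every set of $j$ indices meets at least $jN/k$ members of $\mathcal T$. Then for $x\in\G_k$ the sums $x_T=\sum_{i\in T}x_i$ are positive, and}
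$$
\prod_{T\in\mathcal T}x_T^{1/N}\ \ge\ \frac1{3k}\,\sigma_k(x)^{1/k}.
$$

\pf Assume $x_1\ge\dots\ge x_n$, and for $j\le k$ put
$$
y_j=x_j+x_{j+1}+\dots+x_n,\qquad z_j=x_j+x_{k+1}+\dots+x_n.
$$
Deleting an entry maps $\G_k$ into $\G_{k-1}$. So $y_k>0$, whence $x_k>0$, $y_1\ge\dots\ge y_k$ and $z_j\ge z_k=y_k$. For $x'=(x_2,\dots,x_n)$ and $k\ge2$, the Newton-Maclaurin inequalities give $\sigma_k(x')\le\sigma_1(x')\sigma_{k-1}(x')$. Hence $\sigma_k(x)\le y_1\sigma_{k-1}(x')$, and by induction $\sigma_k(x)\le y_1\cdots y_k$.

For $j<k$ the vector $(x_j,x_k,x_{k+1},\dots,x_n)$ lies in $\G_2$, so $x_j^2+x_k^2\le(z_j+x_k)^2$. Thus $x_j^2\le z_j^2+2z_jx_j$ and $x_j\le3z_j$. It follows that $y_j\le3kz_j$ for all $j\le k$. If $j=\min T$, then $j\le k$ and $x_T\ge z_j\ge y_j/3k$.

Let $w_j$ be the fraction of the sets $T$ with $\min T=j$. By hypothesis $w_1+\dots+w_j\ge j/k$, with equality for $j=k$. Since the $y_j$ decrease, $\prod_jy_j^{w_j}\ge\prod_jy_j^{1/k}$.\qed

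\head{Proof of Theorem 1.5 (a) and (b).} The Lagrangian Monge-Amp\`ere operator of [HL$_2$] is the product of the $2^m$ numbers $\frac12\tr A\pm\lambda_1\pm\dots\pm\lambda_m$, where $\pm\lambda_j$ are the eigenvalues of the skew-hermitian part of $A$. Choose an orthonormal basis $e_1,\dots,e_m,Je_1,\dots,Je_m$ which diagonalizes that part, and let $x$ be the diagonal of $A$ in this basis. Then $\g(A)=\prod_Tx_T$, where $T$ picks one vector from each pair $\{e_j,Je_j\}$. Put $k=m+1$. For $j\le m$, a set of $j$ indices meets a fraction at least $1-2^{-j}\ge j/(j+1)\ge j/k$ of these sets.

For the operator in (b), diagonalize $A$, let $T$ run over all sets of size $q$, and put $k=n-q+1$. The fraction of these sets which miss $j<k$ given indices is $\prod_{i=k}^n(1-j/i)\le1-j/k$.

In both cases, if $A\in\G_k$ then $x\in\G_k$ and $\sigma_k(A)\le\sigma_k(x)$, by the averaging argument used for Theorem 2.8. Lemma 3.3 now gives
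$$
\G_k\subset\G(\g)\qquad{\rm and}\qquad\g^{1/N}\ \ge\ \frac1{3k}\,\sigma_k^{1/k}\quad{\rm on}\ \G_k.
$$
So $p(\g)\le p(\sigma_k)=\max\{k,n/2\}$. Conversely, the rank of the span of the first $j$ basis vectors is the number of sets $T$ with $\min T\le j$. This increases strictly for $j\le k$, so $\ell(\g)\ge k$. Since always $\beta(\g)\ge n/2$, part (3) of the Main Theorem gives equality.\qed

\head{Proof of Theorem 1.5 (c).} We may assume $d=d(\g)<\infty$. Let $A^H$ be the hermitian part of $A$, and let $\h(A)=\det_\C A^H$. This has degree $m$, and $p(\h)=m$ by Example 3.1. If $A\in\G(\h)$, then $A^H>0$, and Lemma 2.1 gives
$$
\g_+(I+A)\ =\ \g(I+A^H)\ \ge\ c\,{\det}_\R(I+A^H)^{1/d}\ \ge\ c\,\h(A)^{2/d}.
$$
By Lemma 2.7, $p(\g)\le Nd/2=\beta(\g)$. The reverse inequality is part (3) of the Main Theorem.\qed

\head{Proof of Corollary 1.6.} For small $\epsilon>0$ the matrices $b_i=a_i-\epsilon\sum_ja_j$ are positive definite, and $a(x)=\sum_iw_i(x)b_i$ with all $w_i\ge\epsilon$. The operator $\g(A)=\prod_i\bra{b_i}A$ is linearly generated, of degree $k$. Every $W\ne0$ has rank $k$, so $\beta(\g)=n/2$. On $\G(\g)$ we have $\bra{a(x)}A\ge k\epsilon\,\g(A)^{1/k}$. Now apply part (2) of the Main Theorem to $-u$.

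Scaling shows that the estimate fails for $p<n/2$: use a small bump function in a fixed ball. Suppose $p<k\le n$. Choose $t>1$ with $t^{k-p}>2^k$, and put
$$
a_i=e_i\otimes e_i+\frac1{nt}I,\qquad\Phi(A)=\big(\max\{0,\ \min_i\bra{a_i}A\}\big)^p.
$$
Use Lemma 2.9 with $R$ rounds of $k$ steps. In round $j=0,\dots,R-1$, raise the first $k$ diagonal entries one at a time from $t^j$ to $t^{j+1}$, taking $s_i=2t^j$. The discarded matrices have one of these entries equal to $-t^j$ and have trace at most $nt^{j+1}$, so $\Phi$ vanishes on them. We obtain functions $u$, uniformly close to $\frac12|x|^2$, with $\int_{B_1}\Phi(D^2u)\le C(2^kt^{p-k})^R$. This tends to $0$ as $R\to\infty$. Let $a(x)$ be the first $a_i$ which minimizes $\bra{a_i}{D^2u(x)}$. Then no constant works for all of the functions $-u$.\qed

\medskip
Finally, we record the global form of the estimate, which follows by B\l ocki's localization [B].

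\head{Proposition 3.4.} {\sl Let $p(\g)<p<\infty$, and let $\chi$ be a continuous map from a flat torus into $\G$. If $\varphi\in C^2$ satisfies $\chi+D^2\varphi\in\Gb$ and $\g(\chi+D^2\varphi)=f^N$, with $f\ge0$, then $\operatorname{osc}\varphi$ is bounded in terms of the torus, $\g$, $\chi$, $p$ and $\|f\|_{L^p}$.}

\pf Assume $\sup\varphi=0$. Since $p(\g)<\infty$, every line has positive rank, so $a=D_I\g>0$. From $\bra a{D^2\varphi}\ge-C$ we get $\|\varphi\|_{L^1}\le C$. Choose $\epsilon>0$ with $\chi-2\epsilon I\in\G$ everywhere. Lift $\varphi$ to $\R^n$, let $x_0$ be a minimum point, and put $u=\varphi+\epsilon|x-x_0|^2$. Then $\Omega=\{u<\varphi(x_0)+\epsilon\}\subset B_1(x_0)$ and $\g_+(D^2u)\le f^N$. Taking $p(\g)<p_1<p$ in (1.1) gives $\epsilon\le C\|f\|_{L^p}|\Omega|^{1/p_1-1/p}$. So $|\Omega|$ is bounded below. Since $\varphi<\inf\varphi+\epsilon$ on $\Omega$, the $L^1$ bound controls $\inf\varphi$.\qed

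\sect{Bibliography}
{\small\parindent0pt\parskip3pt

[ADO] S. Abja, S. Dinew and G. Olive, {\sl Uniform estimates for concave homogeneous complex degenerate elliptic equations comparable to the Monge-Amp\`ere equation}, Potential Anal. (2022).

[AG] S. Alesker and P. Gordon, {\sl Octonionic Calabi-Yau theorem}, arXiv:2212.07857.

[AFS] K. Astala, D. Faraco and L. Sz\'ekelyhidi, Jr., {\sl Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa {\bf 7} (2008), 1-50.

[BKSSS] G. Blekherman, M. Kummer, R. Sanyal, K. Shu and S. Sun, {\sl Linear principal minor polynomials: hyperbolic determinantal inequalities and spectral containment}, arXiv:2112.13321.

[B] Z. B\l ocki, {\sl On uniform estimate in Calabi-Yau theorem}, Sci. China Ser. A {\bf 48} (2005), 244-247.

[CTW] S. Chen, N. S. Trudinger and X.-J. Wang, {\sl Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients}, arXiv:2610.23596.

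[COSW] Y.-B. Choe, J. Oxley, A. Sokal and D. Wagner, {\sl Homogeneous multivariate polynomials with the half-plane property}, Adv. Appl. Math. {\bf 32} (2004), 88-187.

[DP] J.-P. Demailly and H. H. Pham, {\sl A sharp lower bound for the log canonical threshold}, Acta Math. {\bf 212} (2014), 1-9.

[DK] S. Dinew and S. Ko\l odziej, {\sl A priori estimates for complex Hessian equations}, Anal. PDE {\bf 7} (2014), 227-244.

[DMS] S. Dinew, S. Myga and M. Sroka, {\sl Hessian operators, null Lagrangians and the integral comparison principle}, arXiv:2610.06313.

[D] S. K. Donaldson, {\sl Nahm's equations and free-boundary problems}, in The Many Facets of Geometry, Oxford Univ. Press, 2010, 71-91.

[E] J. Edmonds, {\sl Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69-87.

[FMW] H. Fang, B. Ma and J. Wu, {\sl Determinantal capacity and $L^\infty$ estimates}, arXiv:2609.24078.

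[Ga] L. G\aa rding, {\sl An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957-965.

[GPT] B. Guo, D. H. Phong and F. Tong, {\sl On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. {\bf 198} (2023), 393-418.

[GS] M. Gursky and J. Streets, {\sl A formal Riemannian structure on conformal classes and uniqueness for the $\sigma_2$-Yamabe problem}, Geom. Topol. {\bf 22} (2018), 3501-3573.

[HL$_1$] F. R. Harvey and H. B. Lawson, Jr., {\sl G\aa rding's theory of hyperbolic polynomials}, Comm. Pure Appl. Math. {\bf 66} (2013), 1102-1128.

[HL$_2$] ---------, {\sl Lagrangian potential theory and a Lagrangian equation of Monge-Amp\`ere type}, Surveys in Differential Geometry {\bf 22} (2018), 217-258.

[HL$_3$] ---------, {\sl A definitive determinant majorization result for nonlinear operators}, arXiv:2407.05408.

[HP] F. R. Harvey and K. R. Payne, {\sl Alexandrov estimates for polynomial operators by determinant majorization}, arXiv:2509.10879.

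[He] L. I. Hedberg, {\sl On certain convolution inequalities}, Proc. Amer. Math. Soc. {\bf 36} (1972), 505-510.

[K] S. Ko\l odziej, {\sl The complex Monge-Amp\`ere equation}, Acta Math. {\bf 180} (1998), 69-117.

[KT] H.-J. Kuo and N. S. Trudinger, {\sl New maximum principles for linear elliptic equations}, Indiana Univ. Math. J. {\bf 56} (2007), 2439-2452.

[M] P. Mattila, {\sl Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

[MSc] U. Menne and C. Scharrer, {\sl An isoperimetric inequality for diffused surfaces}, Kodai Math. J. {\bf 41} (2018), 70-85.

[MS] J. H. Michael and L. M. Simon, {\sl Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. {\bf 26} (1973), 361-379.

[S] M. Sroka, {\sl Weak solutions to the quaternionic Monge-Amp\`ere equation}, Anal. PDE {\bf 13} (2020), 1755-1776.

[T] N. S. Trudinger, {\sl Weak solutions of Hessian equations}, Comm. Partial Differential Equations {\bf 22} (1997), 1251-1261.

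[W] X.-J. Wang, {\sl A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. {\bf 43} (1994), 25-54.

}
\end{document}
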